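\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\S{{\mathbb S}}
\def\P{{\rm P}}
\def\Ext{{\rm Ext}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\sc Gottlieb groups of spheres in the sixth stem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We give a short proof of the theorem of Golasi\'nski and Mukai
that $[\iota_n,\nu^2_n]=0$ exactly when $n\equiv 4,5,7\ (\bmod\ 8)$ or
$n=2^r-5$ with $r\ge 4$. Seven residue classes modulo $8$ are settled by a few
attaching maps in real projective space. In the eighth, the power of two arises
from a congruence for the series $(1+u)^{-N}$. No homotopy group of a rotation
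group or a Stiefel manifold is used. Their results on $[\iota_n,\sigma_n]\ne 0$
and $[\iota_n,\eta^2_n\sigma_{n+2}]=0$ are reproved as well.

\section*{Introduction}
For a sphere, the Gottlieb group $G_{n+k}(\S^n)$ of \cite{G} consists of those
$\alpha\in\pi_{n+k}(\S^n)$ whose Whitehead product $[\iota_n,\alpha]$ with the
identity class is zero. Let $\eta_n$, $\nu_n$, $\sigma_n$ be the suspended Hopf
maps and put $\nu^2_n=\nu_n\circ\nu_{n+3}$ for $n\ge 4$. The central theorem of
Golasi\'nski and Mukai \cite[Theorem 2.2]{GM}, which builds on work of
Kristensen and Madsen \cite{KM}, reads: {\em $[\iota_n,\nu^2_n]$ vanishes
exactly when $n\equiv 4,5,7\ (\bmod\ 8)$ or $n=2^r-5$ with $r\ge 4$.}

The proof in \cite{GM} runs through tables of homotopy groups of rotation
groups and Stiefel manifolds, and through repeated desuspension in EHP
sequences. Its hardest case, $n\equiv 3\ (\bmod\ 8)$, is reduced by Toda
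bracket calculations to the non-vanishing of
$[\iota_{n-2},\eta^2_{n-2}\sigma_n]$. That fact is taken, with a correction,
from Mahowald's memoir \cite{M1}.

The proof below uses none of this. Besides standard tools, it needs the stable
stems up to $9$ and, for the vanishing at $n=2^r-5$ only, Mahowald's elements of
Hopf invariant $\nu$ \cite{M2}. Both are used in \cite{GM} too. The main new
point is a direct argument for the non-vanishing when $n\equiv 3\ (\bmod\ 8)$.

Section 1 translates the problem into the stable homotopy of stunted projective
spaces. This method goes back to James, Toda \cite[Chapter XI]{T} and Mahowald
\cite{M1}; the closest earlier use of it is by Mukai \cite{Mu}. Section 2 states
the theorem and its consequence for $G_{n+6}(\S^n)$.

Section 3 proves all the vanishing statements, and the non-vanishing for
$n\equiv 0,1,2,6\ (\bmod\ 8)$. Section 4 treats $n\equiv 3\ (\bmod\ 8)$: a
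trivial product gives a class on the Adams $2$-line of a projective space, and
halving the degree of this class forces $n+5$ to be a power of two.

Section 5, which is not needed for the theorem, applies the same lemmas to two
other products studied in \cite{GM}.

\section{Preliminaries on projective spaces}
Spaces are localized at $2$, except in Section 2, and (co)homology has
coefficients in $\F_2$. Write $\pi^s_k$ for the stable $k$-stem. From
\cite[Chapters V--VII, XIV]{T} we take
$$\pi^s_1=\Z_2\{\eta\},\quad \pi^s_2=\Z_2\{\eta^2\},\quad
\pi^s_3=\Z_8\{\nu\},\quad \pi^s_4=\pi^s_5=0,$$
$$\pi^s_6=\Z_2\{\nu^2\},\quad \pi^s_7=\Z_{16}\{\sigma\},\quad
2\pi^s_8=2\pi^s_9=0,\quad \nu^3\ne 0,$$
and the Toda brackets
\begin{equation}\label{br}
\langle\eta,\nu,\eta\rangle=\{\nu^2\},\qquad
\langle\eta,2,\nu^2\rangle=\{\varepsilon,\varepsilon+\eta\sigma\}\not\ni 0.
\end{equation}

Let $\P^b$ be the real projective space and $\P^b_a=\P^b/\P^{a-1}$. The letter
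$i$ always denotes the inclusion of a bottom cell and $p$ the collapse onto a
top cell. The generator $x\in H^1(\P^\infty)$ satisfies
$Sq^lx^a=\binom{a}{l}x^{a+l}$.

Put $L_n=\Omega^n\S^n$ and $Q=\Omega^\infty\Sigma^\infty$. By \cite{Ku} (see also
\cite[Section 1.5]{R}), the James--Hopf maps $j:L_{n+1}\to Q\P^n$ give maps of
fiber sequences
\begin{equation}\label{JH}
\begin{array}{ccccc}
L_n&\stackrel{E}{\longrightarrow}&L_{n+1}&\stackrel{H}{\longrightarrow}
&\Omega^{n+1}\S^{2n+1}\\
\downarrow&&\downarrow&&\downarrow\\
Q\P^{n-1}&\longrightarrow&Q\P^n&\stackrel{p}{\longrightarrow}&Q\S^n,
\end{array}
\end{equation}
where the upper row is the EHP fibration and the right-hand map is
stabilization. For $a\le m$, let $j_a:\pi_d(L_{m+1})\to\pi^s_d(\P^m_a)$ be
induced by $j$ and the collapsing map. An element of $\pi_{n+k}(\S^n)$ and its
stable class are denoted by the same letter.

\begin{lem}\label{crit}
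Let $\alpha\in\pi_{n+k}(\S^n)$ with $k\le 2n-2$.

{\em (1)} If $[\iota_n,\alpha]=0$, then $p\,j_1(\beta)=\alpha$ for some
$\beta\in\pi_{n+k}(L_{n+1})$. In particular, $\alpha$ lifts stably through
$p:\P^n_a\to\S^n$ for $1\le a\le n$.

{\em (2)} If, for some $m\ge n$, the element $i\alpha\in\pi^s_{n+k}(\P^m_n)$ is
zero, or more generally lies in the image of $j_n$, then $[\iota_n,\alpha]=0$.
\end{lem}
{\bf Proof.} Map $\S^n\times\S^{n+k}$ to the James construction
$J\S^n\simeq\Omega\S^{n+1}$ by multiplying $\iota_n$ and $\alpha$. The top cell
defines a class in $\pi_{2n+k}(J\S^n,\S^n)$ with boundary $[\iota_n,\alpha]$ and
Hopf invariant $\iota_n\wedge\alpha$. Thus there is
$\rho\in\pi_{n+k}(L_{n+1},L_n)$ with $\partial\rho=\pm[\iota_n,\alpha]$, which
(\ref{JH}) sends to $\alpha\in\pi^s_{n+k}(\S^n)$. The exact sequence of the pair
gives (1).

By (\ref{JH}), the Freudenthal theorem, the five lemma and induction on $m$, the
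map $j$ induces $\pi_d(L_{m+1},L_n)\cong\pi^s_d(\P^m_n)$ for $d\le 3n-2$. Here
the image of $\rho$ corresponds to $i\alpha$. Under the hypothesis of (2), this
image comes from $\pi_{n+k}(L_{m+1})$, and so $\partial\rho=0$.
\hfill$\square$

\bigskip

Let $b\equiv 0\ (\bmod\ 4)$, $b\ge 4$, and set
$M=\P^{b+2}_{b+1}=\S^{b+1}\cup_2e^{b+2}$. The space $\P^{b+3}_b$ is the Thom
space of $b$ copies of the canonical line bundle over $\P^3$ \cite{At}, and this
bundle is trivial. Since $\P^3$ is parallelizable, its top cell splits off
stably. Hence, stably,
\begin{equation}\label{split}
\P^{b+3}_b\simeq\S^b\vee M\vee\S^{b+3}.
\end{equation}
Let $\tilde\eta\in\pi^s_{b+3}(M)$ satisfy $p\tilde\eta=\eta$. The cofiber
sequence defining $M$ gives
\begin{equation}\label{moore}
4\pi^s_{b+3}(M)=0,\qquad
\pi^s_{b+4}(M)=\Z_2\{i\nu\}\oplus\Z_2\{\tilde\eta\eta\},\qquad
\pi^s_{b+6}(M)=0.
\end{equation}
The next formulas are known (cf.\ \cite[Section 2]{Mu}). We include their proof.

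\begin{lem}\label{cells}
{\em (1)} In terms of {\em (\ref{split})}, the connecting map
$\delta:\P^{b+3}_b\to\S^b$ of the cofibration
$\S^{b-1}\to\P^{b+3}_{b-1}\to\P^{b+3}_b$ is $(\pm 2,\bar\eta,\gamma)$, where
$\bar\eta i=\eta$. If $b\equiv 0\ (\bmod\ 8)$, then $\gamma$ generates $\pi^s_3$.

{\em (2)} If $b\equiv 4\ (\bmod\ 8)$, the top cell of $\P^{b+4}_b$ is attached
by a map $\phi=(\gamma',y,\pm 2)$ with $\phi\nu=(\nu^2,0,\pm 2\nu)$.

{\em (3)} If $b\equiv 4\ (\bmod\ 8)$, the top cell of $\P^{b+5}_{b+1}$ is
attached by a map $\psi$ with $\psi\nu=i\nu^2$.
\end{lem}
{\bf Proof.} The entries $\pm 2$ are cellular boundaries. Recall that $Sq^2$
detects $\eta$ and $Sq^4$ detects the generators of $\pi^s_3$. We have
$Sq^2x^{b-1}=x^{b+1}$, and $Sq^4x^{b-1}=x^{b+3}$ if $b\equiv 0\ (\bmod\ 8)$.
This gives (1).

Let $b\equiv 4\ (\bmod\ 8)$. Then $Sq^4x^b=x^{b+4}$, so $\gamma'$ is an odd
multiple of $\nu$. Moreover $y\nu\in\pi^s_{b+6}(M)=0$. This gives (2).

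The map $\psi$ has degree zero on the $(b+4)$-cell, so it factors through
$M\vee\S^{b+3}$. By (\ref{moore}), $\psi=e\,i\nu+z\eta$ with $e\in\{0,1\}$ and
$z\in\pi^s_{b+3}(\P^{b+4}_{b+1})$. If $e=0$, the class $x^{b+1}$ is pulled back
from the cone of $z$, which has dimension $b+4$. This is impossible because
$Sq^4x^{b+1}=x^{b+5}$. So $e=1$, and $\eta\nu=0$ gives (3).
\hfill$\square$

\section{Gottlieb groups of spheres in the sixth stem}
The following is proved in Sections 3 and 4.

\begin{thm}[Golasi\'nski--Mukai]\label{main}
Let $n\ge 4$. Then $[\iota_n,\nu^2_n]=0$ if and only if
$n\equiv 4,5,7\ (\bmod\ 8)$ or $n=2^r-5$ for some $r\ge 4$.
\end{thm}

The statement in \cite{GM} also lists $n=2^r-3$, which is a special case of
$n\equiv 5\ (\bmod\ 8)$. Since $\pi_{n+6}(\S^n)=\Z_2\{\nu^2_n\}$ for $n\ge 5$,
we get

\begin{cor}
For $n\ge 5$, the group $G_{n+6}(\S^n)$ is $\Z_2$ if $n$ is as in Theorem
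\ref{main}, and is zero otherwise.
\end{cor}

It suffices to prove the theorem at the prime $2$, because
$2[\iota_n,\nu^2_n]=0$. This is clear for $n\ge 5$. For $n=4$, the Hopf
fibration and \cite[Chapter XIII]{T} show that every element of $\pi_{10}(\S^4)$
has the form $\beta\circ\nu_7$. So
$[\iota_4,\nu^2_4]=\pm[\iota_4,\nu_4]\circ\nu_{10}$ factors through $\nu^2_7$,
which has order two.

\section{Proof of Theorem \ref{main}, part I}

\noindent
{\bf I. \boldmath $[\iota_n,\nu^2_n]=0$ if $n\equiv 4,5,7\ (\bmod\ 8)$.}

\bigskip

By Lemma \ref{crit}.(2), it is enough to show that $i\nu^2=0$ in some $\P^m_n$.
For $n\equiv 5\ (\bmod\ 8)$, this holds in $\P^{n+4}_n$ by Lemma \ref{cells}.(3).
Next, Lemma \ref{cells}.(1) with $b=n+1$ gives $i\gamma=0$, that is,
\begin{equation}\label{seven}
i\nu=0\ \mbox{ in }\ \P^{n+4}_n,\quad\mbox{if}\ n\equiv 7\ (\bmod\ 8).
\end{equation}

Finally, let $n\equiv 4\ (\bmod\ 8)$, and let $\tau:\S^{n+3}\to\P^{n+7}_n$ be
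the inclusion of the last summand of (\ref{split}) for $b=n$. By Lemma
\ref{cells}.(2), $i\nu^2=\pm 2\tau\nu$. By (\ref{seven}), $\tau\nu$ maps to zero
in $\P^{n+7}_{n+3}$. So it comes from $\pi^s_{n+6}(\S^n\vee M)\cong\Z_2$, and
$2\tau\nu=0$.

\bigskip

\noindent
{\bf II. \boldmath $[\iota_n,\nu^2_n]=0$ if $n=2^r-5$ with $r\ge 4$.}

\bigskip

We use Mahowald's theorem \cite{M2} (see also \cite[Section 1.5]{R}): {\em there
is an element of the $2^r$-stem on $\S^{2^r-2}$ whose Hopf invariant is $\nu$.}
The idea of deducing this case from it is taken from \cite{GM}. Regard the
element as $\beta\in\pi_{n+5}(L_{n+3})$. Then
$j_n(\beta)\in\pi^s_{n+5}(\P^{n+2}_n)$ satisfies $p\,j_n(\beta)=\nu$.

By Lemma \ref{cells}.(1), $\P^{n+2}_n$ is stably obtained from
$C=\S^n\cup_\eta e^{n+2}$ by attaching an $(n+1)$-cell. As $\pi^s_4=0$, the
element $j_n(\beta)$ comes from a coextension of $\nu$ in $\pi^s_{n+5}(C)$.
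Therefore
$$j_n(\beta\circ\eta)=j_n(\beta)\eta\in i\langle\eta,\nu,\eta\rangle=\{i\nu^2\},$$
and Lemma \ref{crit}.(2) applies.

\bigskip

\noindent
{\bf III. \boldmath $[\iota_n,\nu^2_n]\ne 0$ if $n\equiv 0,1,2,6\ (\bmod\ 8)$.}

\bigskip

By Lemma \ref{crit}.(1), it is enough to find a space $\P^n_a$ to which $\nu^2$
does not lift. The obstruction $\nu^3$ below also appears in \cite{GM}. The case
$n\equiv 2\ (\bmod\ 4)$ is credited there to Nomura, and its obstruction appears
in \cite[Section 2]{Mu}.

Let $n\equiv 0\ (\bmod\ 8)$ and $b=n-4$. Then $\phi\nu^2=(\nu^3,0,0)\ne 0$, so
$\nu^2$ does not lift to $\P^n_{n-4}$.

Let $n\equiv 1\ (\bmod\ 8)$ and $b=n-5$. If $\nu^2$ lifts to $\P^n_{n-4}$, then
$\psi\nu^2=i\nu^3$ is zero in $\P^{b+4}_{b+1}$, which is the cone of
$(y,\pm 2):\S^{b+3}\to M\vee\S^{b+3}$. So $(i\nu^3,0)=(y\zeta,\pm 2\zeta)$ for
some $\zeta\in\pi^s_7$. Then $\zeta$ is a multiple of $8\sigma$, and $y\zeta=0$
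by (\ref{moore}). Hence $i\nu^3=0$ in $M$, that is, $\nu^3\in 2\pi^s_9=0$. This
is false.

Let $n\equiv 2\ (\bmod\ 4)$ and $b=n-2$. A lift of $\nu^2$ to $\P^n_{n-3}$ would
project to an element $(z,w)\in\pi^s_{n+6}(\S^b\vee M)$ in the kernel of $\delta$,
with $pw=\nu^2$. Since $2z\in 2\pi^s_8=0$, we would get
$0=\bar\eta w\in\langle\eta,2,\nu^2\rangle$, contrary to (\ref{br}).

\section{Proof of Theorem \ref{main}, part II}
It remains to prove the non-vanishing for $n\equiv 3\ (\bmod\ 8)$, $n\ne 2^r-5$.
We use the Adams spectral sequence. Its low lines for $\P^\infty$ are studied in
\cite{CLM}, but we prove directly the little that is needed. The
Cartan--Eilenberg spectral sequence below is the classical one of
\cite[Section 4.4]{R}, and the use of Laurent series is familiar from \cite{LDMA}.

By \cite{Mi}, the dual Steenrod algebra is the coordinate ring of the group
scheme $\Gamma$ of series $g(T)=T+t_1T^2+t_2T^4+\cdots$ under composition, and
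$\Gamma$ acts on $H^*(\P^b)$ by $x\mapsto g(x)$. Since $g'(x)=1$, the pairing
${\rm Res}(vw\,dx)$ on Laurent series is invariant. So
$$V^b_a:=\tilde H_*(\P^b_a)=x^{-b-1}\F_2[[x]]\,/\,x^{-a}\F_2[[x]],$$
where $\Gamma$ acts by substitution and $x^{-l-1}$ has degree $l$. Here $\P^b_0$
is $\P^b$ with a disjoint base point. Write $\Ext^s_d(V)$ for the part of
$H^s(\Gamma;V)$ in stem $d$, that is, in internal degree $s+d$. This is the Adams
$E_2$-term. About the sphere we need only the following \cite{Ad}:
$\Ext^1(\F_2)$ is spanned by the classes $h_l$ in stems $2^l-1$; the stem $0$ is
$\F_2[h_0]$; and $\nu^2$ is detected by $h^2_2\ne 0$.

Let $\bar g$ be obtained from $g$ by squaring its coefficients, so that
$g(x)^2=\bar g(x^2)$. The homomorphism $g\mapsto\bar g$ identifies $\Gamma/K$
with $\Gamma$. Its kernel $K$ consists of the series $T+q(T^2)$, where
$$q(T)=q_0T+q_1T^2+q_2T^4+\cdots$$
has coefficients of square zero. These coefficients are additive functions on $K$
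and so define classes $q_l\in H^1(K;\F_2)$, of stem $2^{l+1}-2$. The coordinate
ring of $K$ is dual to the exterior algebra on Milnor's operations
$Q_l=x^{2^{l+1}}d/dx$. Thus $H^*(K;\F_2)$ is the polynomial ring
$\F_2[q_0,q_1,\ldots]$, and $H^*(K;V^b_a)$ is the cohomology of the Koszul complex
$\F_2[q_0,q_1,\ldots]\otimes V^b_a$ with differential
$\sum q_lQ_l=q(x^2)\,d/dx$.

Take $V=V^{2m}_1$, and put $u=x^2$ and $U=u^{-m}\F_2[[u]]/\F_2[[u]]\subset V$.
The differential kills $u^{-l}$ and sends $x^{-2l-1}$ to $(q(u)/u)u^{-l}$, for
$1\le l\le m$. Multiplication by $q(u)/u=q_0+q_1u+q_2u^3+\cdots$ is injective, so
\begin{equation}\label{HK}
H^*(K;V)=\bigl(\F_2[q_0,q_1,\ldots]\otimes U\bigr)\big/\bigl(q(u)/u\bigr).
\end{equation}
Since $u^{-l}$ has stem $2l-1$, this group is concentrated in odd stems. Note
also that $H^0(K;V)=U$ is a copy of $V^{m-1}_0$ as a module over
$\Gamma/K\cong\Gamma$.

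\begin{lem}\label{halve}
Let $d$ be odd, and let $c\in\Ext^s_d(V^{2m}_1)$ restrict to zero on $K$.

{\em (1)} If $s\le 1$, then $c=0$.

{\em (2)} If $s=2$ and $c$ has non-zero image in $\Ext^2(V^{2m}_{2m-1})$, then
some class in $\Ext^2_{(d-3)/2}(V^{m-1}_0)$ has non-zero image in
$\Ext^2(V^{m-1}_{m-1})$.
\end{lem}
{\bf Proof.} Consider the Cartan--Eilenberg spectral sequence
$$H^l(\Gamma/K;H^{s-l}(K;V))\Longrightarrow H^s(\Gamma;V).$$
The coordinate ring $\F_2[t^2_1,t^2_2,\ldots]$ of $\Gamma/K$ lies in even
degrees, and (\ref{HK}) lies in odd stems. So only even $l$ contribute to an odd
stem. By hypothesis $c$ has filtration $l\ge 1$, hence $l\ge 2$. This gives (1).

For $s=2$, it shows that $c$ is inflated from a class
$c'\in H^2(\Gamma/K;U)\cong H^2(\Gamma;V^{m-1}_0)$. Inflation takes internal
degree $t$ to $2t+1$, so $c'$ has stem $(d-3)/2$. On $K$-invariants, the
projection $V\to V^{2m}_{2m-1}$ is $V^{m-1}_0\to V^{m-1}_{m-1}$. Thus (2) follows
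by naturality.
\hfill$\square$

\bigskip

Part (1) of the next lemma is an analogue of Landweber's theorem on primitive
elements in complex bordism \cite{La}. Both parts come from one substitution.

\begin{lem}\label{inv}
Let $c\in\Ext^s_d(V^{2m}_1)$ have non-zero restriction to $K$, and put
$N=(d+1)/2-s$.

{\em (1)} We have $1\le N\le m$.

{\em (2)} If $s=2$ and $N\ge 4$ is even, then $N+2$ is a power of two.
\end{lem}
{\bf Proof.} Eliminating $q_0$ in (\ref{HK}), we write the restriction of $c$ as
$$F(q;u)=\sum_{l=1}^mF_l(q_1,q_2,\ldots)\,u^{-l},$$
where the $F_l$ are forms of degree $s$, not all zero. For reasons of degree,
$q^s_1$ can occur only in $F_N$. Let $e\in\F_2$ be its coefficient, with $e=0$ if
$N$ is outside $[1,m]$.

A restricted class is invariant under $\Gamma/K$. An element $g\in\Gamma$ sends
$u$ to $\bar g(u)$, and $g^{-1}\circ(T+q(T^2))\circ g=T+(q\circ\bar g)(T^2)$.
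The presentation (\ref{HK}) is equivariant, being given by the product
$H^*(K;\F_2)\otimes H^0(K;V)\to H^*(K;V)$. So, renaming $\bar g$ as $g$, we have
$$F(q\circ g;u)\equiv F(q;g(u))$$
modulo power series in $u$ and multiples of $q(g(u))/u$. Here the coefficients
$t_l$ of $g$ are indeterminates. Now substitute
$$q(T)=g(u)T+T^2,\quad\mbox{that is,}\quad q_0=g(u),\ \ q_1=1,\ \ q_2=q_3=\cdots=0.$$
Then $q(g(u))=0$ and $(q\circ g)(T)=g(u)g(T)+g(T)^2$. Hence, modulo power series
in $u$,
\begin{equation}\label{key}
\sum_{l=1}^mF_l\bigl(1+t_1g(u),\ t^2_1+t_2g(u),\ t^2_2+t_3g(u),\ldots\bigr)\,u^{-l}
\equiv e\,g(u)^{-N}.
\end{equation}
For the largest $l$ with $F_l\ne 0$, the coefficient of $u^{-l}$ on the left is
$F_l(1,t^2_1,t^2_2,\ldots)$. It is non-zero because $F_l$ is a form. So $e=1$,
which gives (1).

For $s=2$, there are $a,a'\in\F_2$ such that
$$F=(q^2_1+a\,q_1q_2u^2+a'q^2_2u^4)\,u^{-N}
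+(\mbox{terms involving some $q_l$ with $l\ge 3$}).$$
Take $g(T)=T+T^2$ in (\ref{key}) and multiply by $u^N$. This yields
\begin{align*}
(1+u)^{-N}&\equiv(1+u+u^2)^2+a\,u^2(1+u+u^2)+a'u^4\\
&=1+(1+a)u^2+a\,u^3+(1+a+a')u^4\pmod{u^N}.
\end{align*}
Let $N+D$ be the least power of two which is at least $N$. Then $D$ is even,
$0\le D<N$, and the left side is congruent to $(1+u)^D$. The coefficient of $u^3$
gives $a=0$. That of $u^2$ then gives $D\equiv 2\ (\bmod\ 4)$, and that of $u^D$
gives $D\le 4$. So $D=2$, which is (2).
\hfill$\square$

\bigskip

\noindent
{\bf IV. \boldmath $[\iota_n,\nu^2_n]\ne 0$ if $n\equiv 3\ (\bmod\ 8)$ and
$n+5$ is not a power of two.}

\bigskip

Write $n=8k+3$; the hypotheses give $k\ge 2$. Each $\P^{2m}_{2m-1}$ is a mod $2$
Moore space, so its exact sequence of $\Ext$ groups has connecting map $h_0$.
Since $\Ext^1_d(\F_2)=0$ for $d=2,6$, the map
\begin{equation}\label{inj}
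i_*:\Ext^2_d(\F_2)\longrightarrow\Ext^2_{d+2m-1}(V^{2m}_{2m-1})
\quad\mbox{is injective for}\ d=2,6.
\end{equation}

Assume that $[\iota_n,\nu^2_n]=0$. By Lemma \ref{crit}.(1), $\nu^2$ lifts to
$\P^n$. So there is $f\in\pi^s_{8k+9}(\P^{8k+4})$ which projects to $i\nu^2$ in
$\P^{8k+4}_{8k+3}$.

First take $m=4k+2$ and $d=8k+9$. For $s\le 2$ we have $N=4k+5-s>m$. By Lemma
\ref{inv}.(1), every class in $\Ext^s_d(V^{2m}_1)$ then restricts to zero on $K$.
By Lemma \ref{halve}.(1), these groups vanish for $s\le 1$. Hence $f$ has Adams
filtration at least $2$, and is represented by a class $c\in\Ext^2_d(V^{2m}_1)$.
No differential reaches this bidegree for the Moore space, whose $\Ext^0$ is zero
in stem $d+1$. So $c$ projects to $i_*h^2_2$, which is non-zero by (\ref{inj}).
Lemma \ref{halve}.(2) now gives a class
$$c'\in\Ext^2_{4k+3}(V^{4k+1}_0)\quad\mbox{with}\quad
0\ne p_*c'\in\Ext^2_2(\F_2).$$

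Next take $m=2k+1$ and $d=4k+3$, and let $c''$ be the image of $c'$ under
$V^{4k+1}_0\to V^{4k+2}_1$. It projects to $i_*p_*c'$ in
$\Ext^2(V^{4k+2}_{4k+1})$, which is non-zero by (\ref{inj}). Suppose that $c''$
restricts to zero on $K$. Then Lemma \ref{halve}.(2) gives a class in
$\Ext^2_{2k}(V^{2k}_0)$ which projects to $h^2_0$ on the top cell. But $h^2_0$
does not lift even to $V^{2k}_{2k-1}$, because $h^3_0\ne 0$.

So $c''$ has non-zero restriction to $K$. By Lemma \ref{inv}.(2) with $N=2k$, the
number $n+5=4(N+2)$ is a power of two. This contradiction proves IV, and with it
Theorem \ref{main}.
\hfill$\square$

\section{The products $[\iota_n,\sigma_n]$ and $[\iota_n,\eta^2_n\sigma_{n+2}]$}
The following claim of Mahowald is the subject of \cite[Section 5]{GM}.

\begin{prop}
If $n\equiv 7\ (\bmod\ 16)$ and $n\ge 23$, then $[\iota_n,\sigma_n]\ne 0$.
\end{prop}
{\bf Proof.} Otherwise $\sigma$ has a lift $f\in\pi^s_{n+7}(\P^n)$, by Lemma
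\ref{crit}.(1). In the cone of $f$ we have $Sq^8Sq^8x^{n-8}=Sq^8x^n\ne 0$. By the
Adem relations,
$$Sq^8Sq^8=Sq^{15}Sq^1+Sq^{14}Sq^2+Sq^{12}Sq^4,$$
and $Sq^{15}$, $Sq^{14}$, $Sq^{12}$ lie in the right ideal generated by $Sq^1$,
$Sq^2$, $Sq^4$. But the cone has no cohomology in degrees $n+7$, $n+6$ and $n+4$,
a contradiction.
\hfill$\square$

\bigskip

The last result is the correction to \cite{M1} made in \cite{GM}. For it we need
four more facts from \cite[Chapters VI, VII]{T}:
$$\nu^3=\eta^2\sigma+\eta\varepsilon,\qquad
\langle\eta,2,8\sigma\rangle=\mu+\eta\pi^s_8,\qquad
\mu\notin\eta\pi^s_8,\qquad \eta^2_9\varepsilon_{11}=0.$$

\begin{prop}
If $n=2^r-7$ with $r\ge 4$, then $[\iota_n,\eta^2_n\sigma_{n+2}]=0$.
\end{prop}
{\bf Proof.} Put $b=n-1$. By II and Lemma \ref{crit}.(1), there is
$\beta\in\pi_{n+8}(L_{n+3})$ with $j_b(\beta)=(z,w,\nu^2)$ in (\ref{split}). This
element is killed by $\delta$, so $\bar\eta w=\nu^3\in\eta\pi^s_8$ by Lemma
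\ref{cells}.(1). Now $pw$ is $0$ or $8\sigma$, and the second value would give
$\bar\eta w\in\mu+\eta\pi^s_8$. Thus $w=i\omega$ with $\eta\omega=\nu^3$, and
$j_n(\beta\circ\eta)=i\nu^3$.

The element $\eta^2_2\varepsilon_4\in\pi_{10}(L_2)$ has stable Hopf invariant
$\eta\varepsilon$ and is zero in $L_9$. By (\ref{JH}), $i\eta\varepsilon=0$ in
$\P^8$. The sum of eight canonical line bundles over $\P^7$ is trivial, so
$\P^{n+7}_n\simeq\Sigma^{n-1}\P^8$. Hence $i\eta^2\sigma=i\nu^3$ in $\P^{n+7}_n$.
This lies in the image of $j_n$, and Lemma \ref{crit}.(2) applies.
\hfill$\square$

\end{document}
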